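# A short proof of the polar multiplicity criteria for integrality and birationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cid-Ruiz's theorem that polar multiplicities detect integrality and birationality of an extension $A\subseteq B$ of standard graded algebras. The proof uses one Artin–Rees estimate, one finite filtration, and the textbook formula for the dimension of an associated graded module. The same method proves the accompanying inequality $m_r^i(A,B)\ge m_r^i(B)$ over every Noetherian local ring.

## 1. The theorem

Let $(R,\mathfrak m,\kappa)$ be a Noetherian local ring. Let $A\subseteq B$ be a homogeneous inclusion of standard graded algebras with $A_0=B_0=R$. Put

$$X=\operatorname{Proj}B,\qquad Y=\operatorname{Proj}A,\qquad r=\dim X,\qquad I=A_+B,\qquad G=\operatorname{gr}_I(B).$$

We assume $X\neq\emptyset$, since otherwise everything is trivial. The inclusion induces a morphism $f:X\setminus V_+(I)\to Y$.

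The grading of $B$ makes $G$ a standard graded $R$-algebra, with

$$G_v=\bigoplus_{j=0}^{v}\,[I^{v-j}/I^{v-j+1}]_v=\bigoplus_{j=0}^{v}\frac{A_{v-j}B_j}{A_{v-j+1}B_{j-1}},\qquad B_{-1}=0. \tag{1}$$

For $t\ge1$, let $B_tG$ be the ideal generated by the image of $B_t$ in $B/I\subseteq G$. By (1), $G/B_1G=A$.

Write $m(M)=(m_r^0(M),\dots,m_r^r(M))$ for the vector of Kleiman–Thorup polar multiplicities of a graded module $M$ [KT1, KT2]. The definition is recalled in §2. Following [C1], put $m_r^i(A,B)=m_r^i(G)$.

**Theorem** (Cid-Ruiz [C1, Theorem A]).

(i) *Consider the following conditions.*

- (a) *$f$ is defined on all of $X$ and is finite.*
- (b) *$m(G)=m(G/B_tG)$ for $t\gg0$.*
- (c) *$m(G)=m(B)$.*

*Then* (a) *implies* (b) *and* (c). *If $B$ is equidimensional and catenary, then* (b) *implies* (a).

(ii) *If $f$ is a finite birational morphism $X\to Y$, then $m(G)=m(A)$. The converse holds if $B$ is equidimensional and catenary.*

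Here *birational* means that $f$ is an isomorphism over a dense open subset of $Y$ whose preimage is dense in $X$. The schemes need not be reduced or irreducible.

### Previous work

Simis, Ulrich and Vasconcelos [SUV] used $G$ and the ideals $B_tG$ to obtain criteria of this kind when $B_1/A_1$ has finite length. Their converse statements assume that $B$ is equidimensional and universally catenary, which makes $G$ equidimensional. Cid-Ruiz [C2] weakened "universally catenary" to "catenary" in that setting, and then proved the Theorem in [C1].

The proof in [C1] is the only one I know of. Freitas and Jorge Pérez [FJ] apply the Theorem to reductions of modules. The papers [CPU] and [CC] treat related questions for ideals.

### What is new

The Theorem is Cid-Ruiz's, and the contribution here is its proof. No result of [C1], [C2] or [SUV] is used. The two proofs compare as follows.

| Step | In [C1] | Here |
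|---|---|---|
| Additivity | Extended Rees modules and two snake-lemma diagrams (Theorem 2.5) | One Artin–Rees estimate |
| (a) ⇒ (c) | A second additivity theorem and invariance under reductions (Proposition 2.15, Theorem 2.16) | A finite filtration of $B$ |
| (b) ⇒ (a) | A length inequality and an asymptotic estimate for powers of a prime, from [C2, Lemmas 6.5, 6.6] | The dimension of one affine chart of $\operatorname{Proj}G$ |
| Birationality | An associativity formula (Corollary 2.6) | The support of $B/A$ |

The longer form of the Theorem, [C1, Theorem 4.4], also contains two inequalities. One of them, $m_r^i(A,B)\ge m_r^i(B)$, is proved there for $R$ equidimensional and catenary. That proof uses hypersurface sections, general elements and Nagata's theorem on multiplicities under localization. In §4 we prove both inequalities without these tools and without that hypothesis.

Several ideas are borrowed. The Artin–Rees estimate is the classical argument for additivity of Hilbert–Samuel multiplicity [Ma, §14]. Working at a closed point of $V_+(I)$ comes from [C1, C2]. Similar dimension counts for normal cones appear in [KT2, §3]. The comparison of $B$ and $G$ through the Rees algebra in §4 is a familiar device; see [Hu].

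## 2. Two properties of polar multiplicities

The empty set has dimension $-\infty$, and the zero polynomial has degree $-\infty$. Length over $R$ is denoted by $\ell$.

Besides the Artin–Rees lemma, we use three standard facts. Versions of all three are already needed in [C1, Lemmas 2.3, 2.4] to set up polar multiplicities.

**(F1)** [BH, Theorem 4.5.6]. If $J$ is an ideal of a Noetherian ring and $N$ is a finitely generated module, then
$$\dim\operatorname{gr}_J(N)=\sup\{\dim N_{\mathfrak p}:\mathfrak p\in V(J)\}.$$

**(F2)** [KT1, §4], [HHRT, Theorem 4.1]. Let $N$ be a finitely generated bigraded module over a standard bigraded $\kappa$-algebra $T$. For $v,n\gg0$, the function $\dim_\kappa N_{(v,n)}$ is a polynomial. Its total degree is the dimension of $\operatorname{Supp}\widetilde N\subseteq\operatorname{BiProj}T$. If this degree is at most $r$, then the coefficient of $v^{r-i}n^i/((r-i)!\,i!)$ is the nonnegative integer
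$$\int c_1(\mathcal O(1,0))^{r-i}\,c_1(\mathcal O(0,1))^{i}\,[\widetilde N]_r .$$

**(F3)** [BH, §1.5], [Hy, §1]. Let $S$ be standard graded over a Noetherian local ring. Then $\dim S$ is the height of the homogeneous maximal ideal. A point $P\in\operatorname{Proj}S$ has local ring of dimension $\operatorname{ht}P$ and closure of dimension $\dim(S/P)-1$.

Now let $S$ be a standard graded $R$-algebra and $M$ a finitely generated graded $S$-module. Let $d(M)$ be the dimension of $\operatorname{Supp}\widetilde M\subseteq\operatorname{Proj}S$.

For $y\in S_1$, write $M_{(y)}$ for the degree-zero part of $M_y$. Let $J\subseteq S$ be a homogeneous ideal, and grade $\operatorname{gr}_J(M)$ by the degrees in $M$. The functor $M\mapsto M_{(y)}$ is exact and takes $J^kM$ to $(J_{(y)})^kM_{(y)}$. Thus $\operatorname{gr}_J(M)_{(y)}=\operatorname{gr}_{J_{(y)}}(M_{(y)})$, and (F1) becomes

$$\dim\operatorname{gr}_J(M)_{(y)}=\sup\{\dim\widetilde M_x: x\in V_+(J)\cap D_+(y)\}. \tag{2}$$

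We apply this formula twice, first with $J=\mathfrak mS$ and then with $J=I$.

To define polar multiplicities, put $M^*=\operatorname{gr}_{\mathfrak m}(M)[z]$. Here $\mathfrak m^nM_v/\mathfrak m^{n+1}M_v$ has bidegree $(v,n)$, and the variable $z$ has bidegree $(0,1)$. The scheme $\operatorname{BiProj}S^*$ is the projective completion of the normal cone to the closed fibre of $\operatorname{Proj}S\to\operatorname{Spec}R$. When $d(M)\le r$, the polar multiplicity $m_r^i(M)$ is by definition the intersection number in (F2) for $N=M^*$.

Put
$$h_M(v,n)=\ell(M_v/\mathfrak m^nM_v).$$
Then $\dim_\kappa M^*_{(v,n)}=h_M(v,n+1)$, so $h_M$ is a polynomial for $v,n\gg0$.

**Lemma 1 (vanishing).** *This polynomial has degree $d(M)$. Hence, if $d(M)\le r$, then for $v,n\gg0$*
$$h_M(v,n)=\sum_{i=0}^r m_r^i(M)\frac{v^{r-i}n^i}{(r-i)!\,i!}+(\text{terms of degree}<r), \tag{3}$$
*and $m(M)=0$ if and only if $d(M)<r$.*

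*Proof.* By (F2), it suffices to show that $\operatorname{Supp}\widetilde{M^*}$ has dimension $d(M)$. Since $z$ is a nonzerodivisor on $M^*$, no component of this support lies in $\{z=0\}$. The support is of finite type over $\kappa$, so removing $\{z=0\}$ does not change its dimension.

What remains is covered by the charts $\{yz\ne0\}$ with $y\in S_1$. On such a chart, $\widetilde{M^*}$ is given by the module $\operatorname{gr}_{\mathfrak m}(M)_{(y)}$. By (2), the dimension in question is $\sup\{\dim\widetilde M_x:x\in V_+(\mathfrak mS)\}$. Since $\operatorname{Proj}S$ is proper over $R$, all its closed points lie in $V_+(\mathfrak mS)$. So the supremum is $d(M)$. ∎

By (3), **$m(M)$ depends only on the graded $R$-module underlying $M$**. It does not depend on the algebra $S$.

**Lemma 2 (additivity).** *If $d(M)\le r$ and $N\subseteq M$ is a graded submodule, then $m(M)=m(N)+m(M/N)$.*

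*Proof.* Put $L_{v,n}=(N_v\cap\mathfrak m^nM_v)/\mathfrak m^nN_v$. This is the kernel of $N_v/\mathfrak m^nN_v\to M_v/\mathfrak m^nM_v$, so
$$h_N(v,n)+h_{M/N}(v,n)-h_M(v,n)=\ell(L_{v,n}). \tag{4}$$
The Artin–Rees lemma for the ideal $\mathfrak mS$ gives an integer $c$ such that $N\cap\mathfrak m^nM\subseteq\mathfrak m^{n-c}N$ for all $n\ge c$. Hence, for all $v$ and all $n\geq c$,
$$0\le\ell(L_{v,n})\le h_N(v,n)-h_N(v,n-c).$$
For $v,n\gg0$, the upper bound is a polynomial of degree less than $r$. The polynomial given by (4) therefore also has degree less than $r$. Now apply (3). ∎

Finally, we check that $d(G)\le r$, which the statement of the Theorem presupposes. The ring $\bar B=B/H^0_{B_+}(B)$ agrees with $B$ in large degrees, so $\operatorname{Proj}G=\operatorname{Proj}\operatorname{gr}_I(\bar B)$. The minimal primes of $\bar B$ are the generic points of $X$, so $\dim\bar B=r+1$ by (F3). Then $\dim\operatorname{gr}_I(\bar B)\le r+1$ by (F1), and $d(G)\le r$ by (F3).

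Since $A$ is a quotient of $G$, we also have $\dim Y\le r$. Both lemmas therefore apply to all finitely generated graded modules over $A$, $B$ or $G$.

## 3. Proof of the Theorem

If $V_+(I)=\emptyset$, then $B_t=A_1B_{t-1}$ for $t\gg0$. In that case $B$ is a finite $A$-module, and $f:X\to Y$ is finite and surjective. Thus (a) is equivalent to $V_+(I)=\emptyset$.

### Step 1: (a) implies (b) and (c)

Assume (a). For $t\gg0$ we have $B_t\subseteq I$, so $B_tG=0$. This gives (b).

Let $F_j$ be the $A$-submodule of $B$ generated by $B_0,\dots,B_j$. Since $B$ is finite over $A$, these form a finite filtration
$$0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_s=B.$$
We have $[F_j]_v=A_{v-j}B_j$ for $j\le v$, and $[F_j]_v=B_v$ for $j\ge v$. So (1) says that $G\cong\bigoplus_{j=0}^sF_j/F_{j-1}$ as graded $R$-modules. Lemma 2, applied over $A$, gives
$$m(G)=\sum_{j=0}^s m(F_j/F_{j-1})=m(B).$$
This is (c).

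### Step 2: (b) implies (a)

Assume that $B$ is equidimensional and catenary. We prove the following statement:

$$\text{if } m(G)=m(G/B_tG)\text{ for some }t\ge1,\text{ then (a) holds.} \tag{5}$$

By (F3), every irreducible component of $X$ has dimension $\dim B-1$. Thus all components have dimension $r$, and $\dim B=r+1$.

Suppose that (a) fails. Choose a closed point $P\in V_+(I)$ and a minimal prime $\mathfrak p\subseteq P$ of $B$. Let $\mathfrak M=\mathfrak m+B_+$. By catenarity and (F3),
$$\dim\mathcal O_{X,P}\ \ge\ \operatorname{ht}(P/\mathfrak p)=\operatorname{ht}(\mathfrak M/\mathfrak p)-\operatorname{ht}(\mathfrak M/P)=(r+1)-1=r.$$

Choose $y\in B_1\setminus P$, and let $\bar y$ be its image in $B/I\subseteq G$. By (2), the chart $D_+(\bar y)=\operatorname{Spec}G_{(y)}$ of $\operatorname{Proj}G$ has dimension at least $\dim\mathcal O_{X,P}\ge r$.

The ideal $B_tG$ contains $\bar y^{\,t}$, so it is the unit ideal on this chart. Its support therefore contains the chart, and $d(B_tG)=r$. Lemmas 2 and 1 give
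$$m(G)-m(G/B_tG)=m(B_tG)\neq0\qquad\text{for every }t\ge1.$$
This proves (5) and completes part (i).

### Step 3: birationality

In both directions of (ii), condition (a) holds. In the forward direction it is assumed. In the converse it follows from (5) with $t=1$, because $G/B_1G=A$. By (c) and Lemma 2,
$$m(G)-m(A)=m(B)-m(A)=m(B/A).$$

Let $\Sigma\subseteq Y$ be the support of $\widetilde{B/A}=f_*\mathcal O_X/\mathcal O_Y$. Since $f$ is finite and $\mathcal O_Y\subseteq f_*\mathcal O_X$, the set $Y\setminus\Sigma$ is the largest open set over which $f$ is an isomorphism. By Lemma 1,
$$m(G)=m(A)\iff\dim\Sigma<r.$$

If $f$ is birational, then $\Sigma$ is closed and nowhere dense in $Y$. Hence $\dim\Sigma<\dim Y\le r$.

Conversely, suppose that $\dim\Sigma<r$ and that $B$ is equidimensional and catenary. Since $f$ is finite, $\dim f^{-1}(\Sigma)<r$. Every component of $X$ has dimension $r$, so $X\setminus f^{-1}(\Sigma)$ is dense in $X$. Its image $Y\setminus\Sigma$ is dense in $Y$, because $f$ is surjective. Thus $f$ is birational. ∎

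## 4. The two inequalities

This section is not needed for the Theorem. It proves the remaining assertions of [C1, Theorem 4.4] and removes the hypothesis on $R$ from the second.

**Proposition.** *For every Noetherian local ring $R$ and all $0\le i\le r$,*
$$m_r^i(A,B)\ge m_r^i(A)\qquad\text{and}\qquad m_r^i(A,B)\ge m_r^i(B).$$

*Proof.* By Lemma 2, $m(G)-m(A)=m(B_1G)$. The entries of this vector are nonnegative by (F2).

For the second inequality, we show that $h_G-h_B$ is itself a bigraded Hilbert function. Let $S=\bigoplus_{k\ge0}I^k$ be the Rees algebra of $I$. Graded by the degrees in $B$, it is a standard graded $R$-algebra. Since $IS=\bigoplus_{k\ge0}I^{k+1}$, we have $S/IS=G$, and $S\cong B\oplus IS$ as graded $R$-modules.

Identity (4) requires no dimension hypothesis. Applied to $IS\subseteq S$, it gives
$$h_G(v,n)-h_B(v,n)=\ell(L_{v,n}),\qquad L=\bigoplus_{n\ge0}\frac{IS\cap\mathfrak m^nS}{\mathfrak m^nIS}.$$

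The module $L$ is a quotient of an ideal of the Noetherian bigraded ring $\bigoplus_{n\ge0}\mathfrak m^nS$, so it is finitely generated. By Artin–Rees, $\mathfrak m^cL=0$ for some $c$. Hence
$$\bigoplus_{j=0}^{c-1}\mathfrak m^jL/\mathfrak m^{j+1}L$$
is a finitely generated bigraded module over the standard bigraded $\kappa$-algebra $\operatorname{gr}_{\mathfrak m}(S)$, with Hilbert function $h_G-h_B$.

By (3), its Hilbert polynomial has degree at most $r$, and its normalized coefficients in degree $r$ are $m_r^i(G)-m_r^i(B)$. These are nonnegative by (F2). ∎
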